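\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\x}{\vec x}
\newcommand{\y}{\vec y}
\newcommand{\z}{\vec z}
\newcommand{\vu}{\vec u}
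\newcommand{\va}{\vec a}
\newcommand{\vb}{\vec b}
\newcommand{\vc}{\vec c}
\newcommand{\w}{\vec\omega}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\vect}{\mathsf{vect}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\CM}{\mathsf{CM}^{\LL}R}
\newcommand{\sCM}{\underline{\mathsf{CM}}^{\LL}R}

\begin{document}

\title{ACM tilting bundles on Geigle-Lenzing projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 14F08, 16G50, 18G80}
\keywords{Geigle-Lenzing projective space, tilting bundle, arithmetically Cohen-Macaulay bundle, silting object, $d$-representation infinite algebra}

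\begin{abstract}
Let $\X$ be a Geigle-Lenzing projective space of dimension $d$. We parametrize its ACM tilting bundles by upsets of the grading group together with certain silting objects. If $\X$ is Cohen-Macaulay finite, we prove that every rigid ACM bundle can be completed to an ACM tilting bundle. For $d\ge2$ this fails in every other type, except possibly $(2,\dots,2,3,p)$ with $p\ge6$. In type $(2,\dots,2,p)$ we list all ACM tilting bundles for every $d\ge 2$, and show that their endomorphism algebras are almost $d$-representation infinite. The case $d=2$ completes a partial classification of Chen, Ruan and Weng.
\end{abstract}

\maketitle

\section{Introduction}

Herschend, Iyama, Minamoto and Oppermann \cite{HIMO} defined Geigle-Lenzing (GL) projective spaces as $d$-dimensional counterparts of weighted projective lines \cite{GL}. Such a space $\X$ comes from a Gorenstein ring $R$ graded by an abelian group $\LL$ of rank one. The graded Cohen-Macaulay $R$-modules give the arithmetically Cohen-Macaulay (ACM) bundles on $\X$, which tie the geometry of $\X$ to the representation theory of $R$.

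Every GL projective space carries the $d$-canonical tilting bundle, and it is natural to ask for all of its ACM tilting bundles. For $d=1$, Chen, Lin and Ruan \cite{CLR} found them in type $(2,2,p)$. Barot, Kussin and Lenzing \cite{BKL} showed that, for $d=1$ and at least three weights, a tilting bundle consisting of line bundles is canonical. If there are at most $d+1$ weights, then every ACM bundle is a sum of line bundles, and the answer is contained in Tomonaga's classification by upper sets for toric stacks of Picard number one \cite{To}.

One reason for the question lies in the endomorphism algebras. Those of global dimension $d$ are $d$-representation infinite in the sense of \cite{HIO}, and families of such tilting bundles were constructed in \cite{HIMO,CW}. The $d$-canonical algebras belong to the wider class of almost $d$-representation infinite algebras \cite{HIMO}.

The work closest to ours is that of Chen, Ruan and Weng \cite{CRW} on the plane of type $(2,2,2,p)$. Their main theorem \cite[Theorem 4.11]{CRW} describes the ACM tilting bundles under the hypothesis that any two rank-four summands $E,F$ satisfy $E\in\operatorname{Dom}^+(F)$, a nesting condition recalled in Remark \ref{rem:plane}. They also treat tilting bundles lying in certain $2$-cluster tilting subcategories \cite[Theorem 5.5]{CRW}, and give an example covered by neither result \cite[Remark 5.7]{CRW}.

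In this paper we remove these hypotheses and the restriction on the dimension. We classify all ACM tilting bundles in type $(2,\dots,2,p)$ for every $d\ge2$. They fall into two classes: the slices of the $d$-cluster tilting subcategories attached to the $(d+1)$-angulations of a polygon, and an explicit family indexed by monotone functions on a cube and systems of intervals. The classification rests on results valid for much more general weights.

The paper has the following plan. Section \ref{sec:pre} fixes notation. Section \ref{sec:win} attaches a category of ACM bundles, called a window, to each upset of $\LL$. In Section \ref{sec:tilt} we parametrize the ACM tilting bundles on an arbitrary GL projective space (Theorem \ref{thm:param}) and determine those consisting of line bundles (Theorem \ref{thm:line}). We then prove that in all Cohen-Macaulay finite types every rigid ACM bundle has an ACM tilting completion (Theorem \ref{thm:complete}). For $d\ge2$ we disprove this in all remaining types other than $(2,\dots,2,3,p)$ with $p\ge6$ (Proposition \ref{prop:fail}); for that family the completion problem is left open. Section \ref{sec:class} contains the classification (Theorem \ref{thm:class}). Section \ref{sec:end} shows that all the resulting endomorphism algebras are almost $d$-representation infinite, and decides which are $d$-representation infinite (Theorem \ref{thm:end} and Corollary \ref{cor:polygon}).

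\section{Preliminaries}\label{sec:pre}

The field $\kk$ is algebraically closed and $D=\Hom_\kk(-,\kk)$. Modules are finitely generated and graded, and morphisms have degree zero. We write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$.

\subsection{Geigle-Lenzing projective spaces}
Fix $d\ge1$, weights $p_1,\dots,p_n\ge2$, and linear forms $\ell_1,\dots,\ell_n$ in $T_0,\dots,T_d$ in general position. The ring
\[R=\kk[T_0,\dots,T_d,X_1,\dots,X_n]/(X_i^{p_i}-\ell_i\mid 1\le i\le n)\]
is graded by $\LL=\langle\x_1,\dots,\x_n,\vc\mid p_i\x_i=\vc\,\rangle$, with $T_j$ in degree $\vc$ and $X_i$ in degree $\x_i$. Put $\w=(n-d-1)\vc-\sum_i\x_i$, and let $\deg:\LL\to\mathbb Q$ be the homomorphism with $\deg\vc=1$. The monoid $\LL_+$ generated by $\vc$ and the $\x_i$ defines a partial order on $\LL$, and $R_{\z}\ne0$ if and only if $\z\ge0$. Every element has a unique normal form $\z=\sum_i\lambda_i(\z)\x_i+\lambda(\z)\vc$ with $0\le\lambda_i(\z)<p_i$, and
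\begin{align}
\lambda(\vu-\z)&=\lambda(\vu)-\lambda(\z)-\#\{i\mid\lambda_i(\vu)<\lambda_i(\z)\},\label{eq:lambda}\\
\z\le\vu&\iff\lambda(\vu-\z)\ge0,\qquad\quad \z\le\vu+\w\iff\vu\not\le\z+d\vc.\label{eq:order}
\end{align}

The category $\coh\X$ is the quotient of $\modu^{\LL}R$ by the modules of finite length. Put $\DD=\Db(\modu^{\LL}R)$, and let $\kk_{\z}$ be the simple top of $R(\z)$. There are two Verdier quotient functors
\[\pi:\DD\to\Db(\coh\X),\qquad\rho:\DD\to\sCM,\]
whose kernels are generated by the $\kk_{\z}$ and by the $R(\z)$, respectively. Here $\sCM$ is the stable category of the category $\CM$ of maximal Cohen-Macaulay modules \cite{Bu}. We write $\sHom(X,Y)=\Hom(\rho X,\rho Y)$ and $\OO(\z)=\pi R(\z)$.

\begin{theorem}[\cite{HIMO}]\label{thm:HIMO}
The following statements hold.
\begin{itemize}
\item[(a)] $R$ is Gorenstein of dimension $d+1$ with $\Ext_R^{d+1}(\kk,R(\w))\simeq\kk$, and products of nonzero homogeneous elements of $R$ are nonzero.
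\item[(b)] $\coh\X$ has global dimension $d$, and $(\w)[d]$ is a Serre functor of both $\Db(\coh\X)$ and $\sCM$.
\item[(c)] $\Ext^i_R(X,Y)\simeq\Ext^i_\X(\pi X,\pi Y)$ for $X,Y\in\CM$ and $0\le i<d$.
\item[(d)] $T^{\rm ca}=\bigoplus_{\z\in[0,d\vc]}\OO(\z)$ is a tilting bundle, called $d$-canonical.
\item[(e)] If $n\le d+1$, then $\sCM=0$. If $n=d+2$, then $\sCM\simeq\Db(\modu\bigotimes_i\kk\mathbb A_{p_i-1})$.
\item[(f)] $\CM$ has finitely many indecomposables up to degree shift if and only if $n\le d+1$, or $n=d+2$ and the weights are $(2,\dots,2,p)$ or $(2,\dots,2,3,p)$ with $p\le5$ in the second case. For these weights with $n=d+2$, $\sCM$ is the bounded derived category of a Dynkin quiver.
\end{itemize}
\end{theorem}

In case (f) we call $\X$ \emph{CM finite}. The notations $(2,\dots,2,p)$ and $(2,\dots,2,3,p)$ always refer to $n=d+2$. By (c) we may identify the objects of $\CM$ with their images under $\pi$, the \emph{ACM bundles}. A nonzero map from a line bundle to an ACM bundle is injective by (a). The Euler form is given by the polynomial expression
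\begin{equation}\label{eq:euler}
\chi(\OO(\z),\OO(\vu))=\tbinom{\lambda(\vu-\z)+d}{d}.
\end{equation}

\subsection{Tilting and silting objects}
A bundle $T$ is \emph{rigid} if $\Ext^i_\X(T,T)=0$ for all $i>0$. It is \emph{tilting} if it is also basic and $\thick T=\Db(\coh\X)$. A tilting bundle $T$ has $|[0,d\vc]|$ indecomposable summands, and $X\in\add T$ whenever $T\oplus X$ is rigid \cite[Section 2]{AI}. An object $W$ of $\sCM$ is \emph{presilting} if $\sHom(W,W[i])=0$ for all $i>0$. It is then called a \emph{silting object} of $\thick W$.

\subsection{Complete resolutions}
Let $X\in\CM$ have no free summand. Its minimal complete resolution $P(X)$ is an acyclic complex of free modules with projective cover $P^0(X)\to X$ and injective hull $X\to P^1(X)$. For a module $M$ we have $\sHom(X,M[i])=H^i\Hom(P(X),M)$ by \cite{Bu}. In particular,
\begin{equation}\label{eq:betti}
\dim\sHom(X,\kk_{\z}[i])=\text{the multiplicity of $R(\z)$ in $P^{-i}(X)$.}
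\end{equation}
If $X\ne0$, then every $P^i(X)$ is nonzero. By minimality, the degrees of the $\z$ occurring in $P^i(X)$ tend to $\pm\infty$ as $i\to\pm\infty$.

\section{Upsets and windows}\label{sec:win}

\subsection{Upsets}
An \emph{upset} is a nonempty proper subset $I\subset\LL$ with $I+\LL_+\subset I$. It contains all elements of large degree and no element of very negative degree. Hence the sets
\[S(I)=I\setminus(I-\w),\qquad K(I)=(I-\w)\setminus I\]
are finite. By \eqref{eq:order}, $S(\z+\LL_+)=[\z,\z+d\vc]$. In a complex $F$ of free modules, the summands $R(\z)$ with $\z\in I$ form a subcomplex $F_I$. We define thick subcategories
\begin{align*}
\DD_I^+&=\{X\in\DD\mid\Hom^*(X,R(\z))=0\text{ for all }\z\notin I\},\\
\DD_I^-&=\{X\in\DD\mid\Hom^*(R(\z),X)=0\text{ for all }\z\in I\}.
\end{align*}

\begin{lemma}\label{lem:basic}
Let $I$ be an upset and $X\in\DD$.
\begin{itemize}
\item[(a)] $R(\z)\in\DD^+_I$ if and only if $\z\in I$, and $\kk_{\z}\in\DD_I^+$ if and only if $\z\in I-\w$. Each of $R(\z)$ and $\kk_{\z}$ lies in $\DD_I^-$ if and only if $\z\notin I$.
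\item[(b)] $X\in\DD_I^-$ if and only if its minimal free resolution $F$ has $F_I=0$. In this case $\Hom^*(X,\kk_{\z})=0$ for $\z\in I$.
\item[(c)] If $X\in\DD_I^+$, then $\Hom^*(\kk_{\z},X)=0$ for $\z\notin I-\w$.
\item[(d)] Let $X\in\CM$ have no free summand. Then $X\in\DD_I^-$ if and only if $P^0(X)_I=0$, and $X\in\DD_I^+$ if and only if $P^1(X)_I=P^1(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) follows from Theorem \ref{thm:HIMO}(a).

(b) If $F_I=0$, both vanishing statements are clear. Otherwise choose $\z$ maximal such that $R(\z)$ occurs in $F_I$. Then $\Hom(R(\z),F)$ is nonzero and has zero differential, so $X\notin\DD_I^-$.

(c) The duality $\mathbf R\!\Hom_R(-,R)$ sends $\DD_I^+$ to $\DD^-_J$, where $J=-(\LL\setminus I)$, and sends $\kk_{\z}$ to $\kk_{-\z-\w}[-d-1]$. Now apply (b).

(d) Every map from a free module to $X$ factors through $P^0(X)$, and every summand of $P^0(X)$ maps nontrivially to $X$. The dual statements hold for $P^1(X)$.
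\end{proof}

The next two results adapt Orlov's argument \cite{O}; see also \cite{HIMO}. For our purposes it is essential that $I$ and $I-\w$ need not be comparable.

\begin{lemma}\label{lem:orlov}
Let $X,Y\in\DD$.
\begin{itemize}
\item[(a)] If $X\in\DD_I^+$ and $Y\in\DD_I^-$, then $\rho$ is bijective on $\Hom^*(X,Y)$.
\item[(b)] If $X\in\DD^-_{I-\w}$ and $Y\in\DD^+_I$, then $\pi$ is bijective on $\Hom^*(X,Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to place each object $C$ of the kernel in a triangle $C'\to C\to C''\to C'[1]$ within the kernel, such that $\Hom^*(C',Y)=0=\Hom^*(X,C'')$. Indeed, every map $X\to C$ then factors through $C'$. So a map $X\to Y$ that factors through the kernel is zero. Moreover, every roof $X\leftarrow X'\to Y$ can be refined so that $X'\to X$ has cone $C'$, and then $X'\to Y$ factors through $X$.

In (a), $C$ is a bounded complex of free modules and we take $C'=C_I$. In (b), let $C'$ be the subcomplex formed by the components of degree $-\z$ with $\z\notin I-\w$. Its cohomology has composition factors $\kk_{\z}$ with $\z\notin I-\w$, while that of $C''$ has composition factors $\kk_{\z}$ with $\z\in I-\w$. Lemma \ref{lem:basic}(b) and (c) give the required vanishing.
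\end{proof}

\subsection{Windows}
\begin{definition}
For an upset $I$, put $P_I=\bigoplus_{\z\in S(I)}R(\z)$, $\NN_I=\DD_I^+\cap\DD^-_{I-\w}$, and
\[\CC_I=\{X\in\sCM\mid\sHom(X,\kk_{\z}[i])=0\text{ for all }\z\in K(I),\ i\in\Z\}.\]
The \emph{window} $\WW_I$ consists of the modules in $\CM\cap\NN_I$ without free summands.
\end{definition}

The free modules in $\NN_I$ are those in $\add P_I$. For $\z\in I$, let $M_{\z}\subset R(\z)$ be the submodule formed by the components of degree $-\vu$ with $\vu\notin I-\w$. The quotient $Q_{\z}=R(\z)/M_{\z}$ has finite length, and its composition factors are of the form $\kk_{\vu}$ with $\vu\in I-\w$ and $\vu\le\z$. By Lemma \ref{lem:basic}(a) we have $M_{\z}\in\NN_I$. Moreover $\pi M_{\z}=\OO(\z)$ and $\rho M_{\z}\simeq\rho Q_{\z}[-1]$.

\begin{proposition}\label{prop:N}
Let $I$ be an upset.
\begin{itemize}
\item[(a)] $\pi:\NN_I\to\Db(\coh\X)$ is an equivalence, and $\NN_I=\thick\{M_{\z}\mid\z\in I\}$.
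\item[(b)] $\rho(\NN_I)=\CC_I$. For $W\in\NN_I$, we have $\thick(P_I\oplus W)=\NN_I$ if and only if $\thick\rho W=\CC_I$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The functor is fully faithful by Lemma \ref{lem:orlov}(b), and $\NN_I$ is idempotent complete. The $\OO(\z)$ with $\z\in I$ generate $\Db(\coh\X)$, because $I$ contains a translate of $[0,d\vc]$.

(b) For $X\in\NN_I$ and $\z\in K(I)$, Lemmas \ref{lem:orlov}(a) and \ref{lem:basic}(b) give $\sHom(X,\kk_{\z}[i])=\Hom(X,\kk_{\z}[i])=0$. So $\rho(\NN_I)\subset\CC_I$.

Put $\NN^0=\NN_I\cap\DD_I^-$. By Lemma \ref{lem:orlov}(a), $\rho$ is fully faithful on $\NN^0$. Let $X\in\CC_I$ be a Cohen-Macaulay module without free summands, and put $F=P(X)/P(X)_I$. This complex is bounded above and agrees with $P(X)$ in very negative degrees. Hence $F\in\DD$ and $\rho F\simeq X$. By \eqref{eq:betti}, no $R(\z)$ with $\z\in I\cup K(I)$ occurs in $F$, so $F\in\DD_I^-\cap\DD^-_{I-\w}$. For $\z\notin I$, the complex $\Hom(F,R(\z))=\Hom(P(X),R(\z))$ is acyclic. Thus $F\in\NN^0$, and $\rho:\NN^0\to\CC_I$ is an equivalence.

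Finally, if $F$ is the minimal free resolution of an object of $\NN_I$, then $F_I\in\thick P_I$ and $F/F_I\in\NN^0$. Applying this to $W$ and to an arbitrary object of $\NN_I$ gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:rigid}
\begin{itemize}
\item[(a)] For $W\in\WW_I$, the bundle $W$ is rigid if and only if $P_I\oplus W$ is rigid, if and only if $W$ is presilting.
\item[(b)] Let $T\ne0$ be a rigid ACM bundle. Then $I_T=\{\z\mid\Hom(T,\OO(\z))\ne0\}$ is an upset, and $T=P\oplus W$ with $P\in\add P_{I_T}$ and $W\in\WW_{I_T}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Proposition \ref{prop:N}(a), all extension groups between these bundles can be computed over $R$. For $i>0$ we have $\Ext^i_R(P_I\oplus W,P_I\oplus W)=\sHom(W,W[i])$.

(b) The set $I=I_T$ is the support of the nonzero Cohen-Macaulay module dual to $T$, so it is an upset. By definition $T\in\DD_I^+$. Suppose that $\z\in I$ and $\Hom(\OO(\z-\w),T)\ne0$. Then there are nonzero maps $T\to\OO(\z)\to T(\w)$, and the second is injective. Their composite is nonzero, contradicting $\Hom(T,T(\w))=D\Ext^d_\X(T,T)=0$. Hence $T\in\NN_I$.
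\end{proof}

\section{ACM tilting bundles on $\X$}\label{sec:tilt}

In this section the weights are arbitrary unless stated otherwise.

\subsection{A parametrization}
\begin{theorem}\label{thm:param}
The assignment $(I,W)\mapsto P_I\oplus W$ is a bijection between
\begin{itemize}
\item the pairs formed by an upset $I$ and a basic silting object $W$ of $\CC_I$ that lies in $\WW_I$, and
\item the ACM tilting bundles on $\X$,
\end{itemize}
where objects are taken up to isomorphism.
\end{theorem}

\begin{proof}
For such a pair, $T=P_I\oplus W$ is rigid by Lemma \ref{lem:rigid}(a) and generates by Proposition \ref{prop:N}. We claim that $I=I_T$, which gives injectivity. The inclusion $I_T\subset I$ holds because $T\in\DD^+_I$. For $\z\in I$ we have $\Ext^d_\X(T,\OO(\z))=D\Hom(\OO(\z-\w),T)=0$, and the intermediate extension groups vanish since $T$ is ACM. As $T$ generates, $\Hom(T,\OO(\z))\ne0$.

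Conversely, let $T$ be an ACM tilting bundle and $I=I_T$. Write $T=P\oplus W$ as in Lemma \ref{lem:rigid}(b). Then $W$ is presilting and $P_I\oplus W$ is rigid, so $P=P_I$. Proposition \ref{prop:N} gives $\thick\rho W=\CC_I$.
\end{proof}

For $n\le d+1$ the windows vanish, and we recover the formula of Tomonaga \cite{To} for these spaces.

\subsection{Tilting bundles consisting of line bundles}
The next theorem was known for $d=1$ \cite{BKL} and for type $(2,2,2,p)$ \cite[Theorem 4.1]{CRW}.

\begin{theorem}\label{thm:line}
If $n\ge d+2$, then every tilting bundle consisting of line bundles is a degree shift of $T^{\rm ca}$.
\end{theorem}

By Theorem \ref{thm:param}, such a bundle is $P_I$ for an upset $I$ with $|S(I)|=|[0,d\vc]|$. So Theorem \ref{thm:line} follows from the lemma below. The lemma concerns only $\LL$ and $\w$, and we allow $d=0$ in it.

\begin{lemma}\label{lem:extremal}
Every upset $I$ satisfies $|S(I)|\le|[0,d\vc]|$. If $n\ge d+2$ and equality holds, then $I$ is principal, that is, $I=\z+\LL_+$ for some $\z$.
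\end{lemma}

\begin{proof}
If $n=0$, then $|S(I)|=d+1$. If $d=0$ and $\z\in S(I)$, then every $\vu\in I$ satisfies $\vu\not\le\z+\w$, so $\vu\ge\z$ by \eqref{eq:order}. Thus $I$ is principal and $S(I)=\{\z\}$.

Now let $n,d\ge1$ and use induction on $n$. Put $p=p_n$, and let $\LL'\subset\LL$ be generated by $\vc,\x_1,\dots,\x_{n-1}$. Its dualizing elements in dimensions $d-1$ and $d$ are $\w'=\w+\x_n$ and $\w'-\vc$. Let $S'$ and $S''$ be the corresponding versions of $S$. The upsets $I_r=\{\z\in\LL'\mid\z+r\x_n\in I\}$ increase with $r$, and $I_0=I_p+\vc$. We have
\[|S(I)|=\sum_{r=1}^p\#\{\z\in I_r\mid\z+\w'\notin I_{r-1}\},\qquad S''(I_p)=\{\z\in I_p\mid\z+\w'\notin I_0\}.\]
Sorting the elements $\z$ by the first $I_r$ that contains $\z+\w'$, we obtain
\begin{equation}\label{eq:rec}
|S(I)|=|S''(I_p)|+\sum_{r=1}^{p-1}|S'(I_r)|-\sum_{r=1}^p\#\{\z\in I_p\setminus I_r\mid\z+\w'\in I_r\setminus I_{r-1}\}.
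\end{equation}
For $I=\LL_+$, all $I_r$ are principal and the last sum is zero. The inequality follows by induction.

Suppose that $n\ge d+2$ and equality holds. Apply \eqref{eq:rec} to all translates of $I$ by $\Z\x_n$. By induction every $I_r$ is principal, say $I_r=\z_r+\LL'_+$, and the last sum vanishes for each translate. After translating we may assume $\z_0>\z_1\ge\z_p=\z_0-\vc$. If $\z_1=\z_p$, then $I=\z_1+\x_n+\LL_+$.

Otherwise $\z_0-\z_1=m\x_j$ with $j<n$ and $0<m<p_j$. Choose a set $B\subset\{1,\dots,n-1\}\setminus\{j\}$ with $n-d-2$ elements, and put
\[\z=\z_1+m\x_j+\sum_{i<n,\ i\notin B\cup\{j\}}\x_i-\vc.\]
Then $\z\in I_p\setminus I_1$, while
\[\z+\w'=\z_1+(m-1)\x_j+\sum_{i\in B}(p_i-1)\x_i\in I_1\setminus I_0.\]
So the last sum in \eqref{eq:rec} is nonzero, a contradiction.
\end{proof}

\subsection{Completions of rigid bundles}
In the CM finite case, the generation condition in Theorem \ref{thm:param} can be replaced by maximality.

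\begin{theorem}\label{thm:complete}
Let $\X$ be CM finite.
\begin{itemize}
\item[(a)] The ACM tilting bundles are precisely the bundles $P_I\oplus W$, where $I$ is any upset and $W$ is maximal among the basic presilting objects in $\WW_I$.
\item[(b)] Every basic rigid ACM bundle is a direct summand of an ACM tilting bundle. In particular, it is tilting if and only if it has $|[0,d\vc]|$ indecomposable summands.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $n=d+2$, so that $\sCM$ is the derived category of a Dynkin quiver. It has finitely many indecomposables up to suspension. By Lemma \ref{lem:basic}(d), each of them has only finitely many suspensions in $\WW_I$. So maximal objects exist. By Lemma \ref{lem:rigid} and Theorem \ref{thm:param}, it remains to prove that a maximal $W$ generates $\CC_I$.

Let $\UU$ consist of the objects $X\in\CC_I$ such that
\begin{equation}\label{eq:U}
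\sHom(X,\kk_{\z}[i])=0\ \ (\z\notin I,\ i<0),\qquad\sHom(W,X[i])=0\ \ (i>0).
\end{equation}
It is closed under $[1]$, extensions and direct summands.

\emph{Step 1: $\UU$ contains $W$ and $\rho M_{\z}$ for all $\z\in I$.} These objects lie in $\CC_I$ by Proposition \ref{prop:N}(b). Being modules in $\DD^+_I$, they satisfy the first condition in \eqref{eq:U} by Lemma \ref{lem:orlov}(a). The second holds for $W$ by assumption. By \eqref{eq:betti} and Lemma \ref{lem:basic}(b), $\sHom(W,\kk_{\vu}[i])=0$ for $\vu\in I-\w$ and $i\ge0$. Hence $\sHom(W,M_{\z}[i])=\sHom(W,Q_{\z}[i-1])=0$ for $i>0$.

\emph{Step 2: an indecomposable $X\in\UU$ with $\sHom(X,\UU[1])=0$ lies in $\add W$.} Since $\UU[1]\subset\UU$, we have $\sHom(X,\UU[i])=0$ for all $i>0$. So $X\oplus W$ is presilting, and it suffices to prove $X\in\WW_I$. The first condition in \eqref{eq:U} gives $P^1(X)_I=P^1(X)$, that is, $X\in\DD_I^+$. We show by induction on $\deg\z$ that
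\[\sHom(X,\kk_{\z}[i])=0\quad\text{for }\z\in I-\w,\ i\ge0.\]
If $\z\notin I$, this holds because $X\in\CC_I$. If $\z\in I$, take the exact sequence $0\to Q'\to Q_{\z}\to\kk_{\z}\to0$. Step 1 gives $\sHom(X,Q_{\z}[i])=\sHom(X,M_{\z}[i+1])=0$. The induction hypothesis applies to the composition factors of $Q'$ and gives $\sHom(X,Q'[i+1])=0$. This proves the claim. Taking $i=0$ yields $X\in\DD^-_{I-\w}$.

\emph{Step 3: $\UU\subset\thick W$.} This step follows the idea of Keller and Vossieck \cite{KV}. In a Dynkin derived category, the nonzero morphisms and the relations $X\prec X[1]$ generate a partial order on the indecomposables \cite{Ha}. If $X\ne0$, then $X[-m]$ violates the first condition in \eqref{eq:U} for $m\gg0$, by \eqref{eq:betti}. So each indecomposable has only finitely many predecessors in $\UU$, and we may use induction along $\prec$.

Let $X\in\UU$ be indecomposable and not in $\add W$. By Step 2 there is a nonsplit triangle $Y\to E\to X\to Y[1]$ with $Y\in\UU$ indecomposable. Then $E\in\UU$. Since the triangle is nonsplit with indecomposable end terms, the maps $Y\to E'\to X$ are nonzero and non-invertible for each indecomposable summand $E'$ of $E$. If $E=0$, then $Y=X[-1]$. Hence $Y$ and all $E'$ strictly precede $X$, and $X\in\thick W$.

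By Steps 1 and 3, $\thick W$ contains all $\rho M_{\z}$. These generate $\CC_I$ by Proposition \ref{prop:N}.
\end{proof}

The finiteness assumption cannot be dropped. The following proposition covers every type that is not CM finite, apart from $(2,\dots,2,3,p)$ with $p\ge6$.

\begin{proposition}\label{prop:fail}
Let $d\ge2$. Suppose that $n\ge d+3$, or that $n=d+2$ and either three weights are at least $3$ or two weights are at least $4$. Then some basic rigid direct sum of line bundles is not a summand of any ACM tilting bundle.
\end{proposition}

\begin{proof}
After renumbering, there are weights $q_i\le p_i$ for $1\le i\le m$, where $m\le n$, such that $q_i=2$ for $i<d$ and $(q_d,\dots,q_m)$ is $(2,2,2,2)$, $(3,3,3)$ or $(4,4,2)$. Let $\LL^-$ and $\w^-$ belong to these weights in dimension $d$. Let $\iota:\LL^-\to\LL$ be the map that preserves normal forms. By \eqref{eq:lambda} and \eqref{eq:order},
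\begin{equation}\label{eq:iota}
\iota\z\le\iota\vu+\w\iff\z\le\vu+\w^-.
\end{equation}
Put $\vec\xi=\x_1+\dots+\x_{d-1}$ and $\vec\eta=\w^-+\vec\xi$. The cosets $A=\Z\vec\eta$ and $B=\x_d-\x_{d+1}+\Z\vec\eta$ in $\LL^-$ are finite, disjoint, and consist of elements of degree zero. On both of them, $\lambda_i$ vanishes for $i<d$ and is equidistributed for $i\ge d$. It follows that $\lambda$ has the same sum over $A$ as over $B$. Define
\[Z=(A+\w^-)\cup(B+\vec\xi\,),\qquad T_0=\bigoplus_{\z\in Z}\OO(\iota\z).\]
Suppose that $\z\le\vu+\w^-$ with $\z,\vu\in Z$. Since $\deg\w^-=-\deg\vec\xi<0$, we must have $\z=\va+\w^-$ and $\vu=\vb+\vec\xi$ with $\va\in A$ and $\vb\in B$. Then $\va\le\vb+\vec\xi$, hence $\va\le\vb$ by \eqref{eq:lambda}, and so $\va=\vb$. This is impossible, so $T_0$ is rigid by \eqref{eq:iota}.

For $E\in K_0(\coh\X)$ and $\z\in\LL$, put
\[\varphi_E(\z)=\sum_{v\subset\{1,\dots,d-1\}}(-1)^{|v|}\chi\Big(\OO\big(\z+\sum_{i\in v}\x_i\big),E\Big).\]
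Let $\z\in\iota(A\cup B)$. By \eqref{eq:euler}, $\varphi_{\OO(\vu)}(\z)$ equals $\lambda(\vu-\z)+1$ if $\lambda_i(\vu)=0$ for all $i<d$, and is zero otherwise. Line bundles span $K_0(\coh\X)$, so \eqref{eq:lambda} shows that
\[\Phi(E):=\sum_{\va\in A}\varphi_E(\iota\va)=\sum_{\vb\in B}\varphi_E(\iota\vb)\]
for all $E$. The linear form $\Phi$ is nonzero on $\OO(t\vc)$ for $t\gg0$.

Let $E$ be an ACM bundle. For $0\le j<d$, let $E_j$ be the sheaf of $E/(X_1,\dots,X_j)E$. This module is Cohen-Macaulay of dimension $d+1-j$, so $\Ext^i_\X(\OO(\z),E_j)=0$ for $i\ne0,d-j$. Use the exact sequences $0\to E_{j-1}(-\x_j)\to E_{j-1}\to E_j\to0$. They show that $\varphi_E(\z)=\chi(\OO(\z),E_{d-1})$, that $\Hom(\OO(\z),E_{d-1})$ is a quotient of $\Hom(\OO(\z),E)$, and that $\Ext^1_\X(\OO(\z),E_{d-1})$ embeds in $\Ext^d_\X(\OO(\z+\vec\xi\,),E)$.

Now assume that $E\oplus T_0$ is rigid. Then $\varphi_E(\iota\vb)\ge0$ for $\vb\in B$. For $\va\in A$, Serre duality gives $\Hom(\OO(\iota(\va+\w^-)-\w),E)=0$. Since $\iota(\va+\w^-)-\w\le\iota\va$ by \eqref{eq:iota}, we get $\Hom(\OO(\iota\va),E)=0$, and thus $\varphi_E(\iota\va)\le0$. Therefore $\Phi(E)=0$. The summands of a tilting bundle span $K_0(\coh\X)$, so no ACM tilting bundle contains $T_0$.
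\end{proof}

\section{A classification theorem}\label{sec:class}

From now on, $d\ge2$ and $\X$ has type $(2,\dots,2,p)$. We may write
\[R=\kk[X_1,\dots,X_{d+1},Y]/(X_1^2+\dots+X_{d+1}^2+Y^p),\qquad\y=\x_{d+2}.\]
Put $V=\{1,\dots,d+1\}$ and $N=(d-1)p+2$, so that $-2\w=N\y$. For $v\subset V$, put $\bar v=V\setminus v$ and $\x_v=\sum_{i\in v}\x_i$. Each element of $\LL$ is uniquely of the form $\x_v+t\y$ with $t\in\Z$.

\subsection{Indecomposable ACM bundles}
Let $\Sigma$ be the set of strictly increasing integer sequences $s=(s_j)_{j\in\Z}$ with $s_{j+2}=s_j+p$. For $s\in\Sigma$, tensor the matrix factorizations $(X_i,X_i)$, $i\in V$, with $(Y^{s_1-s_0},Y^{s_2-s_1})$. This gives a minimal acyclic complex $P(s)$ with
\begin{equation}\label{eq:Ps}
P^i(s)=\bigoplus_{v\subset V}R(\x_v+s_{i-|v|}\y).
\end{equation}
Explicitly, label the summand $R(\x_v+s_j\y)$ by $(v,j)$. Up to Koszul signs, the differential maps it to $(v\cup\{i\},j)$ by $X_i$ for $i\notin v$, to $(v\setminus\{i\},j+2)$ by $X_i$ for $i\in v$, and to $(v,j+1)$ by $Y^{s_{j+1}-s_j}$. Put $E_s=\coker(P^{-1}(s)\to P^0(s))$. The following lemma is an explicit form of Kn\"orrer periodicity.

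\begin{lemma}\label{lem:E}
The $E_s$ are pairwise non-isomorphic, and they are all the indecomposable ACM bundles other than line bundles. For $s,t\in\Sigma$ and $i,\ell\in\Z$:
\begin{itemize}
\item[(a)] $E_s(-\ell\w)[i]\simeq E_{s'}$, where $s'_j=s_{j+i+\ell(d-1)}+\ell$.
\item[(b)] $\sHom(E_s,E_t[i])\ne0$ if and only if $s_j\le t_{j+i}<s_{j+1}$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Shifting the complex $P(s)$ shows that $[1]$ acts on $\Sigma$ by $(s_j)\mapsto(s_{j+1})$. So it suffices to prove (b) for $i=0$.

Let $A=\kk[Y]/(Y^p)$ and $U_t=\coker(A(t_{-1}\y)\to A(t_0\y))$. The summands $(v,j)$ with $j\le0$ form a quotient complex of $P(t)$ that ends in degree $d+1$. It is the free resolution of $U_t(\x_V)$ obtained from the Koszul complex on $X_1,\dots,X_{d+1},Y^{t_0-t_{-1}}$ by the Eisenbud-Shamash construction \cite{E}. Thus $E_t\simeq\rho\,U_t(\x_V)[-d-1]$. Only the summands of $P(s)$ with $v=V$ have nonzero maps to $U_t(\x_V)$. Modulo the $X_i$, they form a shifted complete resolution of $U_s(\x_V)$ over $A$. Hence $\sHom(E_s,E_t)$ is the space of stable $A$-homomorphisms $U_s\to U_t$.

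The module $U_s$ is uniserial, with composition factors $\kk_{m\y}$ for $s_{-1}<m\le s_0$. So a nonzero map $U_s\to U_t$ exists exactly when $s_{-1}\le t_{-1}<s_0\le t_0$, and it is then unique up to a scalar. It factors through $A(t_0\y)$ exactly when $s_1\le t_0$. This proves (b), and shows that $E_s$ is indecomposable.

By \eqref{eq:Ps}, $P^0(s)$ determines $s$. So the $E_s$ form $\binom p2$ orbits under $[1]$. This is the number of all orbits of indecomposables in $\sCM\simeq\Db(\modu\kk\mathbb A_{p-1})$, so the list is complete. Comparing projective covers, we see that $E_s(\x_i)\simeq E_s[1]$ for $i\in V$, and that $(\y)$ adds $1$ to each $s_j$. As $-\w=\x_V+\y-\vc$, (a) follows.
\end{proof}

We say that $s,t\in\Sigma$ \emph{interlace} if the inequalities in (b) hold for some $i>0$, possibly after exchanging $s$ and $t$. No sequence interlaces with itself.

\subsection{The list of ACM tilting bundles}
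A \emph{height function} assigns an integer $h(v)$ to each $v\subset V$, in such a way that
\[0\le h(v)-h(v\cup\{i\})\le p\qquad(i\notin v).\]
For such a function, put
\begin{align*}
\Sigma(h)&=\{s\in\Sigma\mid s_{1-d-|v|}\le h(v)\le s_{1-|v|}\text{ for all }v\subset V\},\\
e(v)&=h(v)-h(\bar v)-p(d-|v|)-1.
\end{align*}

\begin{theorem}\label{thm:class}
Let $\X$ have type $(2,\dots,2,p)$ and dimension $d\ge2$.
\begin{itemize}
\item[(a)] The ACM tilting bundles on $\X$ are precisely the pairwise non-isomorphic bundles
\[T(h,\FF)=\bigoplus_{s\in\FF}E_s\ \oplus\ \bigoplus_{v\subset V}\ \bigoplus_{t=h(v)}^{h(\bar v)+p(d-|v|)}\OO(\x_v+t\y),\]
where $h$ is a height function and $\FF$ is a maximal subset of $\Sigma(h)$ with no interlacing pair. Moreover $|\FF|=p-1-\sum_v\max(e(v),0)$.
\item[(b)] Those with $|\FF|<p-1$ are precisely the degree shifts of the bundles
\[T_{f,\GG}=\bigoplus_{[a,b]\in\GG}E_{[a,b]}\ \oplus\ \bigoplus_{v\subset V}\ \bigoplus_{t=f(v)}^{f(\bar v)+p(|v|-1)}\OO(t\y-\x_v).\]
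Here $0\le r\le p-2$, and $f$ is an order-preserving map from the subsets of $V$ to $\Z$ with $f(\emptyset)=0$ and $f(V)=r$. With $\alpha=\max_if(\{i\})$ and $\beta=\min_if(V\setminus\{i\})$, the set $\GG$ is a maximal family of pairwise nested or disjoint integer intervals $[a,b]$ satisfying
\begin{equation}\label{eq:int}
0\le a<b\le r,\qquad a\le\beta,\qquad b\ge\alpha.
\end{equation}
Finally, $E_{[a,b]}$ denotes $E_s$ for $(s_1,s_2)=(a,b)$.
\item[(c)] In {\rm(b)}, if $r=0$, then $T_{f,\GG}=T^{\rm ca}(-\x_V)$. If $r>0$ and $\alpha\le\beta$, then $|\GG|=r$, and the chords $\{a,b+1\}$ form a triangulation of the polygon with vertices $0,\dots,r+1$, together with the side $\{0,r+1\}$. If $\alpha>\beta$, then $\GG$ is a maximal chain of intervals from $[\beta,\alpha]$ to $[0,r]$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The upsets are exactly the sets $I=\{\x_v+t\y\mid t\ge h(v)\}$ with $h$ a height function. Since $\x_v+t\y+\w=\x_{\bar v}+(t-1-p(d-|v|))\y$, we have
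\[\x_v+t\y\in I-\w\iff t>h(\bar v)+p(d-|v|).\]
This gives the stated line bundles. It also shows that the coset $\x_v+\Z\y$ contains $\max(-e(v),0)$ elements of $S(I)$ and $\max(e(v),0)$ elements of $K(I)$.

By Lemma \ref{lem:basic}(d) and \eqref{eq:Ps}, $E_s\in\WW_I$ if and only if $s_{1-|v|}\ge h(v)$ and $s_{-|v|}\le h(\bar v)+p(d-|v|)$ for all $v$. The second inequality is equivalent to $s_{1-d-|\bar v|}\le h(\bar v)$. So $E_s\in\WW_I$ if and only if $s\in\Sigma(h)$. The classification now follows from Lemma \ref{lem:E} and Theorems \ref{thm:param} and \ref{thm:complete}.

Since $e(v)+e(\bar v)=-N$, we have $|S(I)|=2^dN+|K(I)|$. For $h=0$ we have $|K(I)|=p-1$ and $P_I=T^{\rm ca}$. All tilting bundles have the same number of summands, so $|\FF|=p-1-|K(I)|$.

(b) By (a), $|\FF|<p-1$ means $K(I)\ne\emptyset$. After a degree shift we may assume $e(\emptyset)>0$ and $h(\emptyset)=0$. Put $f(v)=h(v)+p|v|$ and $r=f(V)$. Then
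\begin{equation}\label{eq:ef}
e(v)=f(v)-f(\bar v)+p(1-|v|)-1,
\end{equation}
so $e(\emptyset)>0$ means $r\le p-2$. The condition on $h$ reads $0\le f(v\cup\{i\})-f(v)\le p$. Thus $f$ runs through exactly the maps in the statement. Since $\x_v-p|v|\y=-\x_v$, the line bundles in (a) take the asserted form.

The condition $s\in\Sigma(h)$ becomes $s_{1-d+|v|}\le f(v)\le s_{1+|v|}$ for all $v$. The right inequality for $|v|\le1$ and the left one for $|v|\ge d$ say that $[s_1,s_2]$ satisfies \eqref{eq:int}. They imply the remaining inequalities, because then $s_0<0$ and $s_3>r$.

Let $s,t\in\Sigma(h)$. For $i\ge2$ we have $t_{i-1}\ge0>s_0$, so the condition in Lemma \ref{lem:E}(b) fails. For $i=1$ it reads $t_1<s_1\le t_2<s_2$. Hence $s$ and $t$ interlace exactly when their intervals are neither nested nor disjoint.

(c) The case $r=0$ is immediate. If $\alpha\le\beta$, then \eqref{eq:ef} gives $e(v)<0$ for all $v\ne\emptyset$, so $|\GG|=p-1-e(\emptyset)=r$. The chords $\{a,b+1\}$ do not cross, and $r$ is the largest possible number of such chords. If $\alpha>\beta$, then \eqref{eq:int} says that $[\beta,\alpha]\subset[a,b]\subset[0,r]$, so no two intervals are disjoint.
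\end{proof}

\begin{remark}\label{rem:plane}
Let $d=2$. The bundle $\langle i,k\rangle$ of \cite{CRW} is $E_s(\w)$ with $(s_0,s_1)=(k,k+i+1)$. The hypothesis of \cite[Theorem 4.11]{CRW} says that the intervals $[s_1,s_2]$, $s\in\FF$, form a chain. To see how restrictive this is, take $1\le r\le p-2$, and let $f(v)=0$ for $|v|\le1$ and $f(v)=r$ otherwise. Then all $\frac1{r+1}\binom{2r}r$ triangulations occur in Theorem \ref{thm:class}(c), and only $2^{r-1}$ of them are chains. For $p=5$, $r=3$ and $\GG=\{[0,1],[2,3],[0,3]\}$, we obtain a degree shift of the example in \cite[Remark 5.7]{CRW}.
\end{remark}

\section{Endomorphism algebras}\label{sec:end}

Let $T$ be a tilting bundle and $\Lambda=\End(T)$, which has finite global dimension. Under the derived equivalence, the shifted Nakayama functor $\nu_d=\nu[-d]$ corresponds to $(\w)$. Hence
\[H^i(\nu_d^{-\ell}\Lambda)\simeq\Ext^i_\X(T,T(-\ell\w)).\]
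The algebra $\Lambda$ is \emph{almost $d$-representation infinite} if these groups vanish for all $\ell\in\Z$ and $i\ne0,d$. It is \emph{$d$-representation infinite} if they vanish for all $\ell\ge0$ and $i\ne0$ \cite{HIO,HIMO}. The next theorem extends \cite[Theorem 6.3]{CRW} to all ACM tilting bundles and all dimensions $d\ge2$.

\begin{theorem}\label{thm:end}
Let $T=T(h,\FF)$ be any ACM tilting bundle in type $(2,\dots,2,p)$.
\begin{itemize}
\item[(a)] $\End(T)$ is almost $d$-representation infinite.
\item[(b)] $\End(T)$ is $d$-representation infinite if and only if $|\FF|=p-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $T=P_I\oplus W$, and let $s,t\in\FF$. The definition of $\Sigma(h)$ for $|v|=0,1$ gives $s_j\le t_{j+d}$ for all $j$. Since $s$ and $t$ do not interlace,
\begin{equation}\label{eq:star}
t_{j+d}\ge s_{j+1}\quad\text{for some }j.
\end{equation}
If $\sHom(E_s,E_t(-\ell\w)[i])\ne0$ with $\ell,i\ge1$, then Lemma \ref{lem:E} gives $t_{j+d}\le t_{j+i+\ell(d-1)}<s_{j+1}$ for all $j$. This contradicts \eqref{eq:star}. As $W$ is presilting, we conclude that
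\begin{equation}\label{eq:van}
\sHom(W,W(-\ell\w)[i])=0\qquad(\ell\ge0,\ i\ge1).
\end{equation}

(a) Let $0<i<d$. By Theorem \ref{thm:HIMO}(c) and \eqref{eq:van}, $\Ext^i_\X(T,T(-\ell\w))=0$ for $\ell\ge0$. The case $\ell<0$ follows by Serre duality.

(b) By (a) and Serre duality, $\End(T)$ is $d$-representation infinite if and only if $\Hom(T,T((\ell+1)\w))=0$ for all $\ell\ge0$.

Suppose $|\FF|=p-1$, that is, $I-\w\subset I$. Then $T\in\DD_I^+$ and $T((\ell+1)\w)\in\DD^-_{I+\ell\w}\subset\DD_I^-$. By Lemma \ref{lem:orlov}(a), Serre duality in $\sCM$ and \eqref{eq:van},
\[\Hom(T,T((\ell+1)\w))\simeq\sHom(W,W((\ell+1)\w))\simeq D\sHom(W,W(-\ell\w)[d])=0.\]

Suppose $|\FF|<p-1$, so that $e(v)>0$ for some $v$. Then $S(I)$ contains $N+e(v)$ consecutive elements of $\x_{\bar v}+\Z\y$. Two of them differ by $N\y=-2\w$, so $\Hom(T,T(2\w))\ne0$.
\end{proof}

We finish with a geometric description of the case $|\FF|=p-1$, using the polygon model of Baur and Marsh \cite{BM}. Recall that a \emph{slice} of a $d$-cluster tilting subcategory $\UU$ of $\vect\X$ is a basic object $T$ with $\UU=\add\{T(\ell\w)\mid\ell\in\Z\}$ and $\Hom(T,T(\ell\w))=0$ for $\ell>0$. By \cite[Proposition 7.14 and Theorem 7.17]{HIMO}, the slices of such subcategories are precisely the tilting bundles with $d$-representation infinite endomorphism algebra.

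For $s\in\Sigma$, put $A_j(s)=(d-1)s_j+j$, so that $A_{j+2}(s)=A_j(s)+N$. Let $\gamma(s)$ be the diagonal $\{A_0(s),A_1(s)\}$ of the polygon with vertex set $\Z/N\Z$. The diagonals arising in this way are those for which both arcs have length congruent to $1$ modulo $d-1$. Their maximal non-crossing sets are the $(d+1)$-angulations, and each has $p-1$ elements. For a $(d+1)$-angulation $\Delta$, put
\[\UU_\Delta=\add\{\OO(\z),\,E_s\mid\z\in\LL,\ \gamma(s)\in\Delta\}.\]

\begin{corollary}\label{cor:polygon}
Each $\UU_\Delta$ is a $d$-cluster tilting subcategory of $\vect\X$, and every ACM tilting bundle lies in some $\UU_\Delta$. The ACM tilting bundles are precisely the slices of the $\UU_\Delta$ and the degree shifts of the bundles $T_{f,\GG}$, and these two classes are disjoint.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:E}(a), the shift $(-\w)$ replaces $A_j$ by $A_{j+d-1}$. So the fibres of $\gamma$ are the $\w$-orbits. The diagonals $\gamma(s)$ and $\gamma(t)$ cross if and only if there is an $i\in\Z$ with $A_j(s)<A_{j+i}(t)<A_{j+1}(s)$ for all $j$. For $0<i<d$, these inequalities are equivalent to those in Lemma \ref{lem:E}(b). Hence the diagonals cross if and only if $\Ext^i_\X(E_s,E_t(\ell\w))\ne0$ for some $\ell\in\Z$ and $0<i<d$.

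For $T=T(h,\FF)$, the diagonals $\gamma(s)$ with $s\in\FF$ therefore do not cross, by Theorem \ref{thm:end}(a). They are distinct, since $E_s\simeq E_t(-\ell\w)$ with $\ell\ge1$ would contradict \eqref{eq:star}. So they extend to some $\Delta$, and $T\in\UU_\Delta$. If $|\FF|=p-1$, then $\gamma(\FF)=\Delta$, and $S(I)$ meets every $\w$-orbit because $\deg\w<0$. By Theorem \ref{thm:end}(b), $\UU_\Delta$ is then $d$-cluster tilting and $T$ is a slice of it.

Every $\Delta$ arises in this way. For each diagonal in $\Delta$, choose the unique $s$ in its fibre with $A_{1-d}(s)<0\le A_0(s)$, that is, $s_{1-d}\le0\le s_0$. These $p-1$ sequences lie in $\Sigma(h)$ for $h(v)=-p\lfloor|v|/2\rfloor$. For two of them, the condition in Lemma \ref{lem:E}(b) fails when $0<i<d$, because the diagonals do not cross. It fails when $i\ge d$, because $t_0\ge0\ge s_{1-i}$. So they form a set $\FF$ as in Theorem \ref{thm:class}(a).

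Finally, any slice of $\UU_\Delta$ is an ACM tilting bundle that meets all $p-1$ orbits given by $\Delta$, so it has $|\FF|=p-1$. Theorem \ref{thm:class}(b) accounts for the remaining ACM tilting bundles.
\end{proof}

\end{document}
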